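# A short proof of the shifted lonely runner conjecture for five runners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcántara, Criado and Santos proved the shifted lonely runner conjecture for five runners and found its three tight instances. Their proof combines a volume bound from the geometry of numbers with a computer check of 2,133,561 zonotopes. We give a short, self-contained proof of both results that uses neither ingredient. The main step is a weighted union bound. It shows that in a tight instance or a counterexample, either the two smallest speeds are in ratio 1 : 2 or their sum is also a speed.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer.

**Theorem.** *Let $0<v_1<v_2<v_3<v_4$ be real numbers.*

*(a) For all real $s_1,\dots,s_4$ there is a real $t$ with $\|v_it+s_i\|\ge 1/5$ for $i=1,\dots,4$.*

*(b) The four inequalities can be made strict for every choice of the $s_i$ if and only if $(v_1,v_2,v_3,v_4)$ is not proportional to $(1,2,3,4)$, $(1,3,4,6)$ or $(1,3,4,7)$.*

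Negating $v_i$ and $s_i$ together changes nothing, so this covers all nonzero speeds with distinct absolute values. That is the intended hypothesis of the conjecture (see [6]), since (a) fails for the speeds $\pm1,\pm2$.

**Previous results.** The shifted lonely runner conjecture is statement (a) for $n$ speeds, with bound $1/(n+1)$. It appeared in [3], where it is attributed to Wills. The case $n=3$ was proved in [8] and [11]. For $n=4$, the unshifted case $s_i=0$ is due to Cusick and Pomerance [9], and a simpler proof is in [5]. Blanco, Criado and Santos [6] disproved the shifted conjecture for $5\le n\le17$.

The Theorem is due to Alcántara, Criado and Santos [1], and theirs is the only proof I know of. It has two parts.

- Malikiosis, Santos and Schymura [10] settle the primitive integer vectors with $\sum v_i\ge196$. They use bounds relating lattice width, volume and covering radius, and a case study of zonotopes of width three.
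- The other 2,133,561 primitive vectors are settled in [1] by one computer-generated certificate each.

**What is new.** The contribution of this paper is the proof. It treats all speeds, including those covered by [10], and can be checked by hand. Its only numerical inputs are the two estimates in (1) below. The only theorem it quotes is Kronecker's, which is needed only for irrational speeds.

Let $u<v$ be the two smallest speeds, scaled to be coprime integers. Section 3 shows that $u+v$ must be a speed unless $(u,v)=(1,2)$. Section 4 uses this relation to exclude $u+v\ge5$. Section 5 treats $(u,v)=(1,3)$ and $(1,2)$, where the three tight instances appear.

**Borrowed ideas.** Bedert [4] used Riesz products as weights in the lonely runner problem. Fourier arguments that force linear relations among the speeds appear in [2] and [12]. Time shifts that fix some runners and move the others are a standard device [5, 7]. The reduction to rational speeds by Kronecker's theorem is also standard [7, 8].

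## 2. Setup and three lemmas

Call the speeds $u<v<w<z$, and name each runner by its speed. Multiply lengths and times by $5$, so that runner $c$ has position
$$x_c(t)=ct+s_c\in\mathbb R/5\mathbb Z .$$
A runner is *near* if its position is in $[-1,1]$, and *far* otherwise. The times at which $c$ is near form closed *blocks* of length $2/c$, separated by open *gaps* of length $3/c$. The configuration is a *cover* if at every time some runner is near.

The Theorem will follow quickly from the next statement.

**Proposition.** *In a cover with rational speeds, the speeds are proportional to $(1,2,3,4)$, $(1,3,4,6)$ or $(1,3,4,7)$, and some time lies in the interior of no block.*

Until Section 6 we fix a cover with rational speeds. We rescale time so that **$u$ and $v$ are coprime integers**.

**Lemma 1.** *Runners $u$ and $v$ are both far throughout some open interval of length*
$$\min\Big(\frac3v,\ \frac{3u+3v-5}{2uv}\Big)\ \ge\ \frac2v .$$

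*Proof.* The differences between midpoints of gaps of $u$ and midpoints of gaps of $v$ form a coset of $\frac5{uv}\mathbb Z$. So two such midpoints are at distance at most $\frac5{2uv}$. Either the shorter of these two gaps lies in the longer, or they overlap in length at least $\frac3{2u}+\frac3{2v}-\frac5{2uv}$. The last inequality in the statement holds because $3v-5\ge3u-2\ge u$. ∎

**Lemma 2.** *Suppose the blocks of $w$ and $z$ cover an interval $J$ of length $L>\max(2/w+2/z,\ 3/w)$. Then*
$$3w/2\le z\le 7/L .$$
*If equality holds on either side, some point of the closure $\bar J$ lies in the interior of no block of $w$ or $z$.*

*Proof.* Let $C$ be the connected component of the union of these blocks that contains $\bar J$. A block of $z$ is shorter than a gap of $w$, so $C$ contains at most one block of $w$. Since $L>2/w+2/z$, it contains such a block $I$, and two different blocks of $z$ stick out at the two ends of $I$. Hence $3/w<L\le2/w+4/z$, which gives $z<4w$.

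The space between these two blocks of $z$ lies in $I$. If they were not consecutive, it would have length at least $8/z>2/w$. So they are consecutive. Therefore $3/z\le2/w$ and $L\le|C|=7/z$.

If $L=7/z$, take an endpoint of $\bar J=C$. If $3/z=2/w$, the three blocks meet only at the endpoints of $I$. One of these lies in $\bar J$ because $L>2/w$, and we take that point. ∎

**Lemma 3.** *The speeds $w$ and $z$ are integers.*

*Proof.* Let $J$ be the interval from Lemma 1. During $J$, each of $w$ and $z$ travels a distance greater than $2$.

Let $c\in\{w,z\}$ have denominator $d$. Its positions at the times $t+5k$, $k\in\mathbb Z$, are $d$ equally spaced points. Let $p_c(t)$ be the proportion of these points that lie in $[-1,1]$. For $t\in J$, runners $u$ and $v$ are far at all these times, so
$$p_w(t)+p_z(t)\ge1\qquad(t\in J).$$

If one of $w,z$ is an integer, choose $t\in J$ at which that runner is far. The other proportion is then $1$. This forces $d=1$ for the other runner too, since $d\ge2$ equally spaced points do not fit in an arc of length $2$.

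To exclude the case where neither is an integer, we show that $d\ge2$ makes the mean of $p_c$ over $J$ less than $1/2$.

- If $d=2$, then $p_c\le1/2$ always, and $p_c=0$ on a subinterval of $J$.
- If $d=3$, then as the runner moves, $p_c$ is alternately $2/3$ for a distance $1/3$ and $1/3$ for a distance $4/3$. So it equals $2/3$ on less than half of $J$.
- If $d\ge4$, then $p_c\le\lceil2d/5\rceil/d\le1/2$ at all but finitely many times in $J$. Also $J$ contains a full period of $p_c$, over which its mean is $2/5$. ∎

## 3. The sum of the two smallest speeds is a speed

**Lemma 4.** *If $(u,v)\ne(1,2)$, then $u+v\in\{w,z\}$.*

*Proof.* Write $\langle f\rangle$ for the mean of $f(t)$ over $0\le t\le5$. Let $\chi_c(t)$ be $1$ if $c$ is near and $0$ otherwise, and put $\theta_c=2\pi x_c(t)/5$. Then $\langle\chi_c\rangle=2/5$, and $\langle\chi_c\cos k\theta_c\rangle=b_k$ for $k=1,2$, where
$$b_1=\frac{\sin(2\pi/5)}{\pi}>0.302,\qquad b_2=\frac{\sin(4\pi/5)}{2\pi}<0.094. \tag{1}$$

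Say that $\cos(2\pi nt/5+\varphi)$ has *frequency* $n$. Since $\chi_c$ has period $5/c$, it is orthogonal to every cosine whose frequency is an integer not divisible by $c$. Against a cosine of frequency $c$, its mean has absolute value at most $b_1$.

Because we have a cover, every trigonometric polynomial $W\ge0$ satisfies
$$\langle W\rangle\le\langle W\chi_u\rangle+\langle W\chi_v\rangle+\langle W\chi_w\rangle+\langle W\chi_z\rangle. \tag{2}$$
Suppose that $u+v\notin\{w,z\}$. We find a weight $W$ that violates (2).

*Case $u\ge2$.* Take
$$W=(1-\cos\theta_u)(1-\cos\theta_v).$$
Its mean is $1$, and its nonconstant terms have frequencies $u$, $v$, $v-u$ and $v+u$. By coprimality, only the first is divisible by $u$ and only the second by $v$. None is divisible by $w$ or $z$, since $u+v<2w$. So (2) reads
$$1\le\big(\tfrac25-b_1\big)+\big(\tfrac25-b_1\big)+\tfrac25+\tfrac25 .$$
This says $b_1\le0.3$, contrary to (1).

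*Case $u=1$, $v\ge3$.* Take $W=F\cdot(1-\cos\theta_v)$, where
$$F=(5-6\cos\theta_1)^2=43-60\cos\theta_1+18\cos2\theta_1 .$$
The mean of $W$ is $43$, and its nonconstant terms have frequencies $1$, $2$, $v$, $v\pm1$ and $v\pm2$.

Since $W\le2F$, we have
$$\langle W\chi_1\rangle\le2\big(43\cdot\tfrac25-60b_1+18b_2\big).$$
The only listed frequency divisible by $v$ is $v$ itself, so
$$\langle W\chi_v\rangle=43\big(\tfrac25-b_1\big).$$
The only one that can be divisible by $w$ or $z$ is $v+2$. It is divisible by at most one of them, and then equals that speed. Its term is $-9\cos(\theta_v+2\theta_1)$, so
$$\langle W\chi_w\rangle+\langle W\chi_z\rangle\le43\cdot\tfrac45+9b_1 .$$
Adding these, (2) and (1) give $43\le86-154b_1+36b_2<42.9$, a contradiction. ∎

## 4. The sum is at most 4

**Lemma 5.** *We have $u+v\le4$.*

*Proof.* Suppose $r=u+v\ge5$. By Lemma 4 the speeds are $u,v,r$ and a fourth integer $y>v$ with $y\ne r$. Put $h=5/r$. Since $u$ is coprime to $r$, there is an integer $m$ with
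$$y\equiv mu\pmod r,\qquad |m|\le r/2 .$$
We find several intervals on which $u,v,r$ are all far, and show that $y$ cannot cover them.

**Step 1: a triangle in which $u,v,r$ are far.** Put $X=x_u-1$ and $Y=x_v-1$, both taken modulo $5$. Runners $u$ and $v$ are far when $X,Y\in(0,3)$. Since $x_r-x_u-x_v$ is constant, there is a constant $\sigma$, defined modulo $5$, such that $r$ is far when $X+Y\in(\sigma-3,\sigma)$.

The *reflection* $x_c(t)\mapsto-x_c(-t)$ gives another cover with the same speeds. It replaces $X,Y,\sigma$ by $3-X,\ 3-Y,\ 9-\sigma$. So we may assume $2\le\sigma\le9/2$.

Choose $\alpha,\beta\in[0,1]$ with $\alpha+\beta=\min(\sigma-2,\,3/2)$. Then $\sigma-3\le\alpha+\beta\le\sigma-2$. Hence $u,v,r$ are all far whenever $(X,Y)$ lies, modulo $5$, in the triangle
$$X>\alpha,\qquad Y>\beta,\qquad X+Y<\alpha+\beta+2 .$$

The times at which $X+Y\equiv\alpha+\beta+2$ form a progression of step $h$, and each step increases $X$ by $uh$. As $\gcd(u,r)=1$, the values of $X-\alpha$ at these times fill a coset $\Lambda$ of $h\mathbb Z$. Let $\xi_1<\dots<\xi_K$ be the points of $\Lambda$ in $(0,2)$.

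We may assume $K\ge2$. This is automatic unless $r=5$ and $\Lambda=\mathbb Z$, which can be avoided as follows.

- If $\sigma>2$, change $\alpha$ slightly while keeping $\alpha+\beta$ fixed. This shifts $\Lambda$.
- If $\sigma=2$, then $\alpha=\beta=0$. Here $\Lambda=\mathbb Z$ means that the constant $vX-uY$ equals $-2u$ modulo $5$. Reflection keeps $\sigma\equiv2$ and changes this constant to $3v-u\equiv-4u\not\equiv-2u$.

**Step 2: the basic inequality.** Let $t_k$ be a time at which $(X,Y)\equiv(\alpha+\xi_k,\ \beta+2-\xi_k)$, and put
$$d_k=\min\Big(\frac{\xi_k}u,\ \frac{2-\xi_k}v\Big).$$
During $(t_k-d_k,\,t_k)$ the point $(X,Y)$ lies in the triangle, so $y$ must be near. Its position $e_k$ at time $t_k$ therefore satisfies
$$-1+yd_k\le e_k\le1 .$$

We have $t_{k+1}-t_k=jh$ for an integer $j$ with $ju\equiv1\pmod r$. Hence $e_{k+1}-e_k\equiv jyh\equiv mh\pmod5$. Since $|e_{k+1}-e_k|\le2$ and $|mh|\le5/2$, in fact $e_{k+1}-e_k=mh$. Thus $e_l-e_k=m(\xi_l-\xi_k)$, and
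$$m(\xi_l-\xi_k)+yd_k\le2\qquad\text{for all }k,l. \tag{3}$$

**Step 3: $|m|\le1$.** Put $\Delta=\xi_K-\xi_1$. Then $\Delta\ge h$, while $\xi_1\le h$ and $2-\xi_K\le h$. Also $yd_k>\min(\xi_k,\,2-\xi_k)$, because $y>v>u$. In particular $yd_1>\xi_1$ and $yd_K>2-\xi_K$.

If $m\ge2$, then (3) with $(k,l)=(1,K)$ gives
$$2>2\Delta+\xi_1\ge\Delta+(2-\xi_K)+\xi_1=2 .$$
If $m\le-2$, the choice $(k,l)=(K,1)$ gives the same contradiction.

So $y\equiv u$, $0$ or $v\pmod r$. As $y>v$ and $y\ne r$, it follows that
$$\text{either } y=r+u \text{ and } m=1,\qquad\text{or}\qquad y\ge r+v. \tag{4}$$

**Step 4: the case $r\ge6$.** Put $\rho=2-h$. Then $v\rho>5$. Indeed, for $r=6$ we have $v=5$ and $\rho=7/6$, and for $r\ge7$ we have $v\ge4$ and $\rho\ge9/7$. Thus $v\rho/r>h$.

The interval $[u\rho/r,\ 2-v\rho/r]$ has length $h$, so it contains some $\xi_k$. For this $k$ we have $d_k\ge\rho/r$. Also $\xi_k+h<2$, so $k<K$. Each alternative in (4) now contradicts (3).

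- If $y=r+u$ and $m=1$, take $l=k+1$. Then $h+yd_k>h+\rho=2$.
- If $y\ge r+v$, take $l=k$. Then $yd_k\ge\rho+v\rho/r>\rho+h=2$.

**Step 5: the case $r=5$.** Here $(u,v)$ is $(1,4)$ or $(2,3)$, and (4) gives $w=5$ and $z=y\ge6$. By Lemma 1, runners $w$ and $z$ must cover an interval of length $3/4$. Lemma 2 gives $15/2\le y\le28/3$. By (4), this leaves only $y=5+v$. So $m=-1$, $y>2v$ and $y\ge4u$.

Since $\xi_2=\xi_1+1$, we have $d_2=(1-\xi_1)/v$. Inequality (3) with $(k,l)=(2,1)$ says $yd_2\le1$, so $\xi_1>1/2$. But then
$$yd_1\ge\min\big(4\xi_1,\ 2(2-\xi_1)\big)>2,$$
which contradicts (3) with $k=l=1$. ∎

## 5. The two remaining pairs

By Lemma 5, $(u,v)$ is $(1,3)$ or $(1,2)$.

### The pair $(1,3)$

Lemma 4 gives $w=4$, so $z\ge5$. By Lemma 1, runners $1$ and $3$ are far on an interval $J$ of length $1$. Lemma 2 gives $6\le z\le7$, so the speeds are $(1,3,4,6)$ or $(1,3,4,7)$. Both are equality cases of Lemma 2. Hence some point of $\bar J$ lies in the interior of no block of any of the four runners.

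### The pair $(1,2)$

Runners $w$ and $z$ cannot cover a gap of runner $2$. Such a gap has length $3/2$, so Lemma 2 would give $9/2\le z\le14/3$, whereas $z$ is an integer.

Shift time so that $(0,3)$ is a gap of runner $1$. The blocks of runner $2$ are $[a,a+1]+\frac52\mathbb Z$ for some $a\in[-1,\frac32)$. By the previous paragraph, its gap $(a+1,a+\frac52)$ cannot lie in $(0,3)$. So $\frac12<a<\frac32$, and runners $1$ and $2$ are both far on
$$(0,a)\cup(a+1,3).$$
In particular, for every $t\in(0,\frac12)$ they are far at both $t$ and $t+\frac52$.

Adding $\frac52$ to the time fixes the even runners and moves the odd runners by half a lap. So for every $t$, an odd runner is far at one of the times $t$ and $t+\frac52$.

*Suppose $w$ and $z$ are both even.* Choose $t$ in a gap of runner $2$ at which both are far. Then all four runners are far at $t$ or at $t+\frac52$, a contradiction.

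*Suppose both are odd.* Then $z\ge5$, so at some $t\in(0,\frac12)$ the position of $z$ lies in $(1,\frac32)$ modulo $\frac52$. Runners $1,2,z$ are far at both $t$ and $t+\frac52$, and $w$ is far at one of these times. This is again a contradiction.

*So one is even and one is odd.* The even runner must be near at every $t\in(0,\frac12)$, since otherwise all four runners are far at $t$ or at $t+\frac52$. Its speed is therefore $4$, and its blocks are $[0,\frac12]+\frac54\mathbb Z$.

Now runners $1,2,4$ are all far on $(\frac12,1)$ if $a\ge1$, and on $(2,\frac52)$ if $a\le1$. The odd runner must cover this interval of length $\frac12$, so its speed is $3$. The speeds are thus $(1,2,3,4)$.

Finally, neither of the times $0$ and $\frac52$ lies in the interior of a block of $1$, $2$ or $4$, and runner $3$ is far at one of them. This completes the proof of the Proposition. ∎

## 6. Proof of the Theorem

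**Real speeds.** Consider a cover with real speed vector $\mathbf v$ and starting positions $\mathbf s$. By Kronecker's theorem, the closure of the line $\mathbb R\mathbf v$ in $(\mathbb R/5\mathbb Z)^4$ is the image of a subspace $V\ni\mathbf v$ of $\mathbb R^4$ spanned by rational vectors.

The set of points with some coordinate in $[-1,1]$ is closed and contains $\mathbf s+\mathbb R\mathbf v$. So it contains $\mathbf s+V$. Hence every vector of $V$ close to $\mathbf v$ is also the speed vector of a cover.

If $\dim V\ge2$, these vectors include infinitely many pairwise non-proportional rational ones, contrary to the Proposition. So $\mathbf v$ is proportional to a rational vector, and the Proposition applies to every cover.

**Conclusion.** If a configuration is not a cover, then at some time all four inequalities in (a) hold strictly. If it is a cover, its speeds are proportional to one of the three listed vectors, and the inequalities hold at the time given by the Proposition. This proves (a) and the "if" part of (b).

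It remains to exhibit a cover for each of the three vectors. These examples are known (see [1]). Take $s_6=\frac52$ and all other $s_c=0$. The blocks have period $5$ and are symmetric under $t\mapsto-t$, so it suffices to cover $[0,\frac52]$.

Runners $1$, $3$ and $4$ provide the blocks $[0,1]$, $[1,\frac32]$, $[\frac43,2]$ and $[\frac94,\frac{11}4]$. The remaining interval $(2,\frac94)$ lies in the block $[2,3]$ of runner $2$, in the block $[\frac{23}{12},\frac94]$ of runner $6$, and in the block $[2,\frac{16}7]$ of runner $7$. ∎
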